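# Sorting Buffers: The Dynamic Program Is Essentially Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the NP-hard SORTING BUFFER problem (also called reordering buffer management), a sequence of $n$ colored items is rearranged with a buffer of size $k$ so as to minimize the number of color changes. Dynamic programming solves it in $O(n^{k+1})$ time, and Chan, Megow, Sitters, and van Stee asked in 2010 for a much faster exact algorithm. We settle this question by treating the buffer contents as a multistage solution. Unless the Strong Exponential Time Hypothesis (SETH) fails, there is no $O(n^{k-6-\varepsilon})$-time algorithm for any fixed $k\ge 8$ and $\varepsilon>0$, even if every color occurs at most six times. In fact, such an algorithm exists for some $k$ if and only if the pathwidth version of SETH fails. Moreover, the problem is XNLP-complete when parameterized by $k$, and hence W[$t$]-hard for every $t$. Analogous lower bounds follow for general caching in the fault model and for unsplittable flow on a path with unit profits, both with sizes at most five.

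## 1 Introduction

SORTING BUFFER, introduced by Räcke, Sohler, and Westermann [13], asks for a cheap way to serve a sequence of colored items. At any time, the first $k$ unserved items are in a buffer and any one of them may be served next. Every change of color costs one unit. Formally, a *$k$-schedule* for $n$ items is a permutation $\pi$ of $\{1,\dots,n\}$ with $\pi(s)\le s+k-1$ for all $s$, where $\pi(s)$ is the item served in step $s$. A *run* is a maximal block of consecutive steps serving the same color. We study the offline problem (see Figure 1).

> **SORTING BUFFER**
> **Input:** A sequence $\sigma$ of $n$ colored items and two integers $k,R\in\mathbb N$.
> **Question:** Is there a $k$-schedule for $\sigma$ with at most $R$ runs?

```
input     a  b  a  b  c  b
schedule  1  3  2  4  6  5
output    a  a  b  b  b  c
```
*Figure 1: A 2-schedule with three runs. Items 2 and 5 wait in the buffer.*

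The problem models setup costs, for instance in paint shops and in computer graphics. A straightforward dynamic program over all buffer contents solves it in $O(n^{k+1})$ time. Chan et al. [4] improved this to linear time for $k=2$, and asked for an exact algorithm whose running time is much less than $O(n^{k+1})$ in general [4, Section 6 of the preprint]. The best answer one could hope for is fixed-parameter tractability regarding $k$. We show that, under SETH, one cannot even lower the exponent by more than seven.

**Related Work.** SORTING BUFFER is NP-hard when $k$ is part of the input [1, 4], and it admits a constant-factor approximation [2]. We know of no earlier parameterized hardness result or lower bound on the exponent for the parameter $k$.

A related line of work concerns general caching, where pages have different sizes, and unsplittable flow on a path (UFP). Chrobak et al. [5] proved strong NP-hardness of caching in the *fault model*, in which every page fault costs one unit. This model corresponds to UFP with unit profits. Folwarczný and Sgall [8] obtained the same for page sizes in $\{1,2,3\}$, using many repeated requests and a potential argument to emulate fault costs. In both works the cache size is unbounded.

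The result closest to ours is due to Ganian, Rocton, and Unterberger [9]: UFP parameterized by the maximum capacity is in XP and W[1]-hard. Their theorem allows arbitrary profits and demands. It therefore does not transfer to buffers or to the fault model, where each saved run or fault is worth exactly one unit.

Our construction resembles the W[1]-hardness proof for MULTISTAGE VERTEX COVER by Fluschnik, Niedermeier, Rohm, and Zschoche [7]. They repeat a *phase* during which a stored set must be completely exchanged for its next copy, while a chain of *center* vertices uses up the available budget. They first show that one may assume exactly one center vertex at any time. They then track a quantity that can never decrease and that cannot be positive at the end. Our proof has a similar shape, with intervals in place of vertices. One difference is that a buffer has no covering constraints, so nothing forces it to keep any particular item. All structure has to come from counting unit gains.

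We use two further known ideas. Losses in counters can be detected by keeping the sum of all counters constant, as in the work of Schnoebelen [14]. Space-bounded computations can be encoded as formulas of small pathwidth, as in the work of Iwata and Yoshida [11] and Lampis [12].

**Our Contributions.** Table 1 lists our lower bounds. All three problems are solvable in $n^{k+O(1)}$ time by dynamic programming, so the exponents are optimal up to an additive constant. The bounds in the last column need only the primal pathwidth SETH (pw-SETH) of Lampis [12], which is implied by SETH. For SORTING BUFFER we also prove a converse (Theorem 6.1): if pw-SETH fails, then the exponent drops by a constant *factor*. Thus the hypothesis cannot be weakened.

| Problem | Restriction | Parameter $k$ | Complexity | Excluded by ETH | Excluded by pw-SETH |
|---|---|---|---|---|---|
| SORTING BUFFER (Thm. 5.1) | at most 6 items per color | buffer size | XNLP-complete | $f(k)n^{o(k)}$ | $O(n^{k-6-\varepsilon})$, $k\ge8$ |
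| UNIT-PROFIT UFP (Cor. 5.4) | uniform capacity, demands $1,4,5$ | capacity | XNLP-complete | $f(k)n^{o(k)}$ | $O(n^{k-5-\varepsilon})$, $k\ge7$ |
| FAULT CACHING (Cor. 5.5) | page sizes $1,4,5$ | cache size | XNLP-complete | $f(k)n^{o(k)}$ | $O(n^{k-10-\varepsilon})$, $k\ge12$ |

*Table 1: Our lower bounds. The last column holds for each fixed $k$ in the given range and each $\varepsilon>0$.*

**Outline.** Section 2 fixes notation, and Section 3 reduces unit-profit UFP to the other two problems. Section 4 contains the main construction. We derive the lower bounds in Section 5 and the converse in Section 6. Section 7 lists open questions.

## 2 Preliminaries

We write $\mathbb N$ for the positive integers and $[n]$ for $\{1,\dots,n\}$. Logarithms are binary.

**Buffers, Paths, and Caches.** Chan et al. [4] require that a chosen color is served until none of its items is left in the buffer. This does not change the optimum. Indeed, if one follows the run colors of a $k$-schedule under their rule, then by induction one has served a superset of the items after each run.

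We call the edges of a path *slots* and write $[e,e']$ for the interval of slots from $e$ to $e'$. A *task* $J$ is a nonempty interval of slots with a *demand* $d(J)\in\mathbb N$. The *load* of a set of tasks on a slot is the total demand of those of its tasks that contain the slot. The set is *feasible* if no load exceeds the capacity of its slot.

> **UNIT-PROFIT UFP**
> **Input:** A sequence $P$ of slots with capacities in $\mathbb N$, a family $\mathcal J$ of tasks, and an integer $K$.
> **Question:** Is there a feasible set of at least $K$ tasks?

For this problem, $n=|P|+|\mathcal J|$, and $c$ denotes the maximum capacity.

In FAULT CACHING we are given pages with sizes in $\mathbb N$, a sequence of $n$ page requests, a cache size $k$, and an integer $R$. The cache is initially empty, the pages in it must always have total size at most $k$, and every page must be in the cache when its request is served. The question is whether $R$ page loads suffice.

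**Parameterized Complexity.** XNLP is the class of parameterized problems solvable nondeterministically in $f(k)n^{O(1)}$ time and $f(k)\log n$ space simultaneously, for a computable $f$. Hardness refers to parameterized reductions that use $O(f(k)+\log n)$ space. Every XNLP-hard problem is W[$t$]-hard for all $t$ [3].

**Hypotheses.** The Exponential Time Hypothesis (ETH) states that, for some $\delta>0$, 3-SAT on formulas $\varphi$ with $w$ variables cannot be solved in $2^{\delta w}|\varphi|^{O(1)}$ time. SETH states that for every $\varepsilon>0$ there is a $d$ such that $d$-SAT cannot be solved in $(2-\varepsilon)^w|\varphi|^{O(1)}$ time [10].

A *path decomposition* of a CNF formula is a sequence of variable sets, called bags, such that the variables of each clause lie in a common bag and the bags containing any given variable are consecutive. Its *width* is the maximum bag size minus one. The *pw-SETH* [12] states that for no $\varepsilon>0$ can 3-SAT be solved in $(2-\varepsilon)^{\mathrm{pw}}|\varphi|^{O(1)}$ time, given a path decomposition of width $\mathrm{pw}$. SETH implies pw-SETH [12]. See Cygan et al. [6] for background.

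## 3 Basic Observations

We first place our problems in XNLP and then show that it suffices to prove lower bounds for UNIT-PROFIT UFP.

**Observation 3.1.** *SORTING BUFFER and FAULT CACHING parameterized by $k$, and UNIT-PROFIT UFP parameterized by $c$, are in XNLP.*

*Proof.* Guess a solution from left to right. Apart from a constant number of counters and pointers, it suffices to store the indices of the at most $k$ buffered items, the at most $k$ cached pages, or the at most $c$ selected tasks containing the current slot. ∎

**Observation 3.2.** *An instance of UNIT-PROFIT UFP with capacities $u(e)\le c$ can be turned into an equivalent instance with uniform capacity $c$ by adding $\sum_{e\in P}(c-u(e))$ tasks of demand one.*

*Proof.* For each slot $e$, add $c-u(e)$ *fillers*, that is, tasks $[e,e]$ of demand one. Increase $K$ by the number of fillers.

(⇒) Add all fillers to a solution.

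(⇐) Suppose a solution misses a filler at $e$, and add it. If $e$ is now overloaded, then some selected non-filler contains $e$, and we remove it. This gives a solution with one more filler. Hence some solution contains all fillers, and its other tasks solve the original instance. ∎

The next reduction uses separators as long as the buffer, as do Chan et al. [4].

**Observation 3.3.** *An instance $(P,\mathcal J,K)$ of UNIT-PROFIT UFP with uniform capacity $c$ and demands at most five can be turned into an equivalent instance of SORTING BUFFER with $k=c+1$, at most $k|P|+6|\mathcal J|$ items, and at most six items per color.*

*Proof.* Give every task its own color. The sequence consists of one segment per slot, in the order of $P$. The segment of $e$ consists of

1. $d(J)$ *opening items* of color $J$ for each task $J$ whose first slot is $e$, followed by
2. a *separator* of $k$ items, each with a color used nowhere else, followed by
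3. one *closing item* of color $J$ for each task $J$ whose last slot is $e$.

Set $R=k|P|+2|\mathcal J|-K$.

(⇒) Let $S$ be a solution. Serve the items in input order, except that the opening items of each $J\in S$ wait and are served directly before the closing item of $J$. Within the segment of $e$, all waiting items belong to tasks of $S$ that contain $e$. So at most $c=k-1$ items wait at any time, and we have a $k$-schedule. It has at most $k|P|+2|\mathcal J|-|S|\le R$ runs.

(⇐) Let $\pi$ be a $k$-schedule with at most $R$ runs, and let $S$ be the set of tasks whose color forms a single run. Counting runs gives $|S|\ge K$.

Fix a slot $e$, and let its separator consist of the items $p+1,\dots,p+k$. Let $s$ be the first step with $\pi(s)>p$. Then $s\le p+1$, so $\pi(s)\le p+k$, and step $s$ serves a separator item. Since $p+1\le\pi(s)\le s+k-1$, the number of unserved items among the first $p$ is $p-(s-1)\le k-1$.

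If $J\in S$ contains $e$, then its closing item is served after step $s$. Since color $J$ forms a single run, its $d(J)$ opening items are served after step $s$ as well, and they are among the first $p$ items. Thus the load of $S$ on $e$ is at most $k-1=c$. ∎

The corresponding link to caching is well known [5]. We include a proof to keep track of the cache size.

**Observation 3.4.** *An instance as in Observation 3.3 can be turned into an equivalent instance of FAULT CACHING with $k=c+5$ and $|P|+2|\mathcal J|$ requests, in which each page size is a demand or five.*

*Proof.* Introduce a page of size $d(J)$ for each task $J$. For each slot $e$ in order, request the pages of the tasks with first slot $e$, then a new page of size five, and then the pages of the tasks with last slot $e$. Set $R=|P|+2|\mathcal J|-K$.

(⇒) Keep the page of each selected task from its first to its second request. Apart from that, evict each page directly after its request. This needs space at most $c+5$ and at most $R$ loads.

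(⇐) At least $K$ task pages are loaded only once. Those whose tasks contain $e$ are in the cache together with the new page of $e$. So their total size is at most $c$. ∎

## 4 Simulating Registers with Small Demands

We store a number in the exact position at which a task ends. The next task may start at that position or later, so the stored number may decrease unnoticed. The following problem describes such a memory.

> **LOSSY REGISTERS**
> **Input:** Integers $r\ge2$ and $m,N\in\mathbb N$ in unary, and a partial function $\rho^b_{j,i}$ from $\{0,\dots,N-1\}$ to itself for each *step* $j\in[m]$, *register* $i\in[r]$, and *option* $b\in\{0,1\}$.
> **Question:** Are there options $b_1,\dots,b_m$ and values $x_{j,i}\in\operatorname{dom}\rho^{b_j}_{j,i}$ such that $x_{j+1,i}\le\rho^{b_j}_{j,i}(x_{j,i})$ for all $j\in[m-1]$ and $i\in[r]$?

The registers interact only because they all use the same option in each step. This section proves that each additional register costs just one unit of capacity, and that the instance grows only linearly with $N$.

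**Proposition 4.1.** *Every instance of LOSSY REGISTERS can be mapped to an equivalent instance of UNIT-PROFIT UFP with uniform capacity $r+4$, demands in $\{1,4,5\}$, and $O(r^2mN)$ slots and tasks. The mapping is computable in time nearly linear in $r^2mN$, and also in logarithmic space.*

A *window* is a block of $2N$ consecutive slots. Let $W$ be a window and $x\in\{0,\dots,2N\}$. Number the slots of $W$ by $1,\dots,2N$, the slot before $W$ by $0$, and the slot after $W$ by $2N+1$. A task *ends in $W$ at level $x$* if its last slot has number $2N-x$. It *starts in $W$ at level $x$* if its first slot has number $2N-x+1$. Hence

$$\text{a task ending in $W$ at level $x$ and a task starting in $W$ at level $x'$ are disjoint}\iff x'\le x. \tag{1}$$

**Construction 1.** Given an instance of LOSSY REGISTERS, let $q=r-1$ and $T=2rm$.

*Slots.* The path consists of one slot $p^5_0$ followed by the *phases* $1,\dots,T$. Phase $t$ is the sequence

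$$W_{t,0},\ g_{t,1},\ W_{t,1},\ g_{t,2},\ \dots,\ g_{t,q},\ W_{t,q},\quad p^1_t,\ p^2_t,\ X_t,\ p^3_t,\ Y_t,\ p^4_t,\ p^5_t,$$

where capital letters are windows and small letters are single slots. The slots in $[g_{t,1},g_{t,q}]$ have capacity $r+1$. All other slots have capacity $r+4$.

For $j\in[m]$ and $i\in[r]$, phase $2r(j-1)+i$ is the *early phase* of $(j,i)$, and phase $2r(j-1)+r+i$ is its *late phase*. The *gate* $e_t$ of phase $t$ is $p^2_t$ if $t$ is early and $p^4_t$ if $t$ is late.

*Tasks.* The tasks are partitioned into *groups*. A *wire* from a window $W$ to a window $W'$ is a group that contains, for each $x\in\{0,\dots,2N\}$, one task starting in $W$ at level $x$ and ending in $W'$ at level $x$.

1. For $t\in[T-1]$ and $i\in[q]$, the group $M_{t,i}$ is a wire of demand 1 from $W_{t,i-1}$ to $W_{t+1,i}$.
2. For $t\in[T]$, the group $A_t$ is a wire of demand 4 from $W_{t,q}$ to $X_t$. For $t\in[T-1]$, the group $C_t$ is a wire of demand 4 from $Y_t$ to $W_{t+1,0}$.
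3. For $t\in[T]$, the group $B_t$ consists of *light* tasks of demand 4 and *heavy* tasks of demand 5. Write $x\to y$ for a task starting in $X_t$ at level $x$ and ending in $Y_t$ at level $y$. Then $B_t$ contains the following tasks, for all $x\in\{0,\dots,N-1\}$ for which they are defined.

   | | light | heavy |
   |---|---|---|
   | $t$ is the early phase of $(j,i)$ | $x\to x$ | $x\to N+\rho^1_{j,i}(x)$ |
   | $t$ is the late phase of $(j,i)$ | $N+x\to x$ | $x\to\rho^0_{j,i}(x)$ |

4. For $t\in\{0,\dots,T-1\}$, the group $F_t$ consists of *flags*, which have demand 1. If $2r$ divides $t$, then its only task is $[p^5_t,p^1_{t+1}]$. Otherwise it has the two tasks
$$F^0_t=[e_t,p^1_{t+1}]\qquad\text{and}\qquad F^1_t=[p^5_t,e_{t+1}].$$
5. The following *boundary groups* have one task each, where $i\in[q]$.
   - The tasks of $M_{0,i}$ and $C_0$ have first slot $p^5_0$. They end at level $2N$ in $W_{1,i}$ and $W_{1,0}$, respectively.
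   - The tasks of $M_{T,i}$ and $C_T$ have last slot $p^5_T$. They start at level $0$ in $W_{T,i-1}$ and $Y_T$, respectively.
   - The task of $F_T$ is $[p^5_T,p^5_T]$.

   The demand is 4 for $C_0$ and $C_T$, and 1 for the others.

Finally, let $K=r+1+T(r+3)$, which is the number of groups. ◆

We call the tasks in $A_t$, $B_t$, and $C_t$ *center tasks*. Intuitively, $q$ registers wait in the queue $M_{t,1},\dots,M_{t,q}$, while the center tasks update the remaining register. Each phase exchanges all queue tasks for new ones and advances the queue by one position. A heavy task fits only where no flag is present, and this is how the flags make all registers use the same option.

Table 2 describes which tasks meet which slots.

| Slots | Capacity | Groups all of whose tasks contain these slots | Other tasks that may meet them |
|---|---|---|---|
| $W_{t,0}$ | $r+4$ | $M_{t-1,1..q},\ F_{t-1}$ | $C_{t-1}$ ends, $M_{t,1}$ starts |
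| $g_{t,i}$ | $r+1$ | $M_{t,1..i},\ M_{t-1,i..q},\ F_{t-1}$ | none |
| $W_{t,i}$, $0<i<q$ | $r+1$ | $M_{t,1..i},\ M_{t-1,i+1..q},\ F_{t-1}$ | $M_{t-1,i}$ ends, $M_{t,i+1}$ starts |
| $W_{t,q}$ | $r+4$ | $M_{t,1..q},\ F_{t-1}$ | $M_{t-1,q}$ ends, $A_t$ starts |
| $p^1_t$ | $r+4$ | $M_{t,1..q},\ F_{t-1},\ A_t$ | none |
| $p^2_t$ | $r+4$ | $M_{t,1..q},\ A_t$ | flags |
| $X_t$ | $r+4$ | $M_{t,1..q}$ | $A_t$ ends, $B_t$ starts, flags |
| $p^3_t$ | $r+4$ | $M_{t,1..q},\ B_t$ | flags |
| $Y_t$ | $r+4$ | $M_{t,1..q}$ | $B_t$ ends, $C_t$ starts, flags |
| $p^4_t$ | $r+4$ | $M_{t,1..q},\ C_t$ | flags |
| $p^5_t$ | $r+4$ | $M_{t,1..q},\ F_t,\ C_t$ | none |

*Table 2: Phase $t$. Here $M_{t,a..b}$ stands for $M_{t,a},\dots,M_{t,b}$. The last row also applies to $t=0$.*

A *transversal* is a set containing exactly one task from each group. Both directions of the proof use the following description of feasible transversals. A flag $F^b_t$ that does not exist counts as not selected.

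**Lemma 4.2.** *A transversal $S$ is feasible if and only if the following hold.*

- **(a)** *In each window, the level of the task of $S$ that starts there is at most the level of the task of $S$ that ends there.*
- **(b)** *There is no $t$ such that $F^1_{t-1}\in S$ and $F^0_t\in S$.*
- **(c)** *If $S$ contains a heavy task of $B_t$, then $F^0_t\notin S$ if $t$ is early, and $F^1_{t-1}\notin S$ if $t$ is late.*

*Proof.* We go through Table 2. On $g_{t,i}$, $p^1_t$, and $p^5_t$, the load of every transversal equals the capacity.

On $W_{t,i}$ with $0\le i\le q$, the third column contributes load $r$. The remaining capacity suffices for the ending task or for the starting task, but not for both. By (1), the window is free of overload exactly if it satisfies (a).

It remains to consider $[p^2_t,p^4_t]$, where the queue tasks leave capacity $r+4-q=5$. Only two flags can meet this interval: $F^1_{t-1}$ meets it in $[p^2_t,e_t]$, and $F^0_t$ meets it in $[e_t,p^4_t]$. Each of $p^2_t$ and $p^4_t$ lies in exactly one selected center task, which has demand 4. So these two slots are free of overload exactly if (b) holds for $t$.

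Two center tasks never fit on a common slot. Hence (a) is necessary for $X_t$ and $Y_t$. If it holds, then an overload on $X_t$, $p^3_t$, or $Y_t$ occurs exactly if the task from $B_t$ is heavy and meets a selected flag. The only flag that can meet these slots is $F^0_t$ in an early phase and $F^1_{t-1}$ in a late phase, and this flag contains all of them. This gives (c). ∎

For $t\in\{1-r,\dots,T\}$, *track $t$* is the sequence of groups

$$C_t,\ M_{t+1,1},\ M_{t+2,2},\ \dots,\ M_{t+q,q},\ A_{t+r},$$

where groups that do not exist are omitted. The tracks partition the groups of types $M$, $A$, and $C$. The two groups that end and start in a window $W_{t,i}$ are consecutive on one track. For $t\in[T-r]$, track $t$ consists of wires only and leads from $Y_t$ to $X_{t+r}$. Thus it connects $B_t$ to $B_{t+r}$, the next group that belongs to the same register.

### 4.1 Forward Direction

**Lemma 4.3.** *If the instance of LOSSY REGISTERS is a yes-instance, then there is a feasible transversal.*

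*Proof.* Let $(b_j)$ and $(x_{j,i})$ be a solution, and put $y_{j,i}=\rho^{b_j}_{j,i}(x_{j,i})$. In the two phases of $(j,i)$ we select the following tasks.

- If $b_j=1$, take the heavy task $x_{j,i}\to N+y_{j,i}$ in the early phase and the light task $N+y_{j,i}\to y_{j,i}$ in the late phase.
- If $b_j=0$, take the light task $x_{j,i}\to x_{j,i}$ in the early phase and the heavy task $x_{j,i}\to y_{j,i}$ in the late phase.

Select all boundary tasks, the unique flag of $F_t$ whenever $2r$ divides $t$, and the flag $F^{b_j}_t$ whenever $2r(j-1)<t<2rj$. Then (b) and (c) hold.

On each wire of track $t\in[T-r]$, select the level at which the chosen task of $B_t$ ends. The chosen task of $B_{t+r}$ starts at this level if $t$ is early. If $t$ is late, it starts at this level or a lower one, because $x_{j+1,i}\le y_{j,i}$.

A track $t\le0$ begins with a boundary task ending at level $2N$, and we select level $2N$ on its wires. A track $t>T-r$ finishes with a boundary task starting at level $0$, and we select level $0$ on its wires. Now (a) holds in every window, and Lemma 4.2 applies. ∎

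### 4.2 Backward Direction

Let $S$ be a feasible set with $|S|\ge K$. The main work is to show that $S$ is a transversal, since $S$ might skip some groups and take several tasks from others. As in [7], we first normalize the center and then use a monotone invariant. We write

$$\mu_t=\sum_{i=1}^q|S\cap M_{t,i}|,\quad f_t=|S\cap F_t|,\quad \alpha_t=|S\cap A_t|,\quad \beta_t=|S\cap B_t|,\quad \gamma_t=|S\cap C_t|.$$

**Lemma 4.4.** *We have $\mu_t=q$ and $f_t=\gamma_t=1$ for all $t\in\{0,\dots,T\}$, and $\alpha_t=\beta_t=1$ for all $t\in[T]$.*

*Proof.* For $t\in[T]$, let
$$u_t=\mu_t+f_{t-1}-r\qquad\text{and}\qquad v_t=\mu_t+f_t-r.$$
The capacity of $g_{t,q}$ gives $u_t\le1$. For $t<T$, the capacity of $g_{t+1,1}$ gives $v_t\le1$. Moreover, $v_T\le0$, since boundary groups have one task each.

The slots $p^1_t$ and $p^5_t$ give $u_t+4\alpha_t\le4$ and $v_t+4\gamma_t\le4$. The slot $p^3_t$ gives $\mu_t+4\beta_t\le r+4$. Each flag group has at most two tasks, so $\mu_t\ge r+u_t-2$ and $\mu_t\ge r+v_t-2$. By integrality,

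$$\alpha_t\le1+\Big\lfloor\frac{-u_t}4\Big\rfloor,\qquad \gamma_t\le1+\Big\lfloor\frac{-v_t}4\Big\rfloor,\qquad \beta_t\le1+\frac12\Big\lfloor\frac{2-u_t}4\Big\rfloor+\frac12\Big\lfloor\frac{2-v_t}4\Big\rfloor. \tag{2}$$

For integers $s\le1$, define
$$h(s)=\frac s2+\Big\lfloor\frac{-s}4\Big\rfloor+\frac12\Big\lfloor\frac{2-s}4\Big\rfloor.$$
Then $h(0)=0$ and $h(1)=h(-1)=h(-2)=-\frac12$. For $s\le-3$, dropping the floors gives $h(s)\le(s+2)/8<0$. Hence $h(s)\le0$, with equality only for $s=0$.

Since $\mu_t+(f_{t-1}+f_t)/2=r+(u_t+v_t)/2$, inequalities (2) yield

$$\begin{aligned}|S|&=\mu_0+\gamma_0+\frac{f_0+f_T}2+\sum_{t=1}^T\Big(\mu_t+\frac{f_{t-1}+f_t}2+\alpha_t+\beta_t+\gamma_t\Big)\\&\le q+1+1+\sum_{t=1}^T\big(r+3+h(u_t)+h(v_t)\big)\ \le\ K.\end{aligned}$$

As $|S|\ge K$, both inequalities are tight. So $\mu_0=q$ and $\gamma_0=f_0=f_T=1$, and for every $t\in[T]$ we have $u_t=v_t=0$ and equality in (2). This gives $\alpha_t=\beta_t=\gamma_t=1$. From $u_t=v_t$ we get $f_t=f_{t-1}$, so all $f_t$ equal one. Finally, $v_t=0$ gives $\mu_t=r-1=q$. ∎

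So the queue always holds the right number of tasks. Next we show that they are distributed correctly.

**Lemma 4.5.** *The set $S$ is a transversal.*

*Proof.* By Lemma 4.4, only the groups $M_{t,i}$ remain to be considered. For $0\le t\le T$ and $0\le i\le q$, define the *debt*
$$D_{t,i}=i-\sum_{i'=1}^{i}|S\cap M_{t,i'}|.$$
Since $\mu_t=q$, the debt is zero for $i\in\{0,q\}$. It is also zero for $t\in\{0,T\}$, because there the $q$ groups have one task each.

Let $t\in[T]$ and $i\in[q]$. The load on $g_{t,i}$ is
$$(i-D_{t,i})+\big(q-(i-1)+D_{t-1,i-1}\big)+1=r+1+D_{t-1,i-1}-D_{t,i}.$$
The capacity is $r+1$, so $D_{t,i}\ge D_{t-1,i-1}$. Thus the debt never decreases along a diagonal of the grid $\{0,\dots,T\}\times\{0,\dots,q\}$. Every diagonal begins and ends on the border of the grid, where the debt is zero. Hence all debts are zero, and $|S\cap M_{t,i}|=1$ for all $t$ and $i$. ∎

We can now read off a solution.

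**Lemma 4.6.** *If there is a feasible set of at least $K$ tasks, then the instance of LOSSY REGISTERS is a yes-instance.*

*Proof.* By Lemmas 4.5 and 4.2, the set $S$ is a transversal satisfying (a)–(c). Call phase $t$ light or heavy according to its selected task in $B_t$. Applying (a) along track $t\in[T-r]$ shows that

$$\text{the task from $B_{t+r}$ starts at a level no higher than the one at which the task from $B_t$ ends.} \tag{3}$$

Let $\mathrm{in}_{j,i}$ be the start level of the $B$-task in the early phase of $(j,i)$, and let $\mathrm{out}_{j,i}$ be the end level of the $B$-task in its late phase. For each step $j$, we find an option $b_j$ and values $x_{j,i}\in\operatorname{dom}\rho^{b_j}_{j,i}$ with

$$x_{j,i}\le\mathrm{in}_{j,i}\qquad\text{and}\qquad\mathrm{out}_{j,i}\le\rho^{b_j}_{j,i}(x_{j,i})\qquad\text{for all } i\in[r]. \tag{4}$$

*Case 1: All early phases of step $j$ are light.* The early task of $(j,i)$ ends at level $\mathrm{in}_{j,i}<N$. By (3), the late task starts at some level $x_{j,i}\le\mathrm{in}_{j,i}$. Late light tasks start at level at least $N$, so this task is heavy and ends at level $\rho^0_{j,i}(x_{j,i})$. Thus (4) holds with $b_j=0$.

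*Case 2: Some early phase $t$ of step $j$ is heavy.* As $2r$ does not divide $t$, condition (c) gives $F^1_t\in S$. By (b) and induction, $F^1_{t'}\in S$ for all $t'$ with $t\le t'<2rj$. By (c), all late phases of step $j$ are light, so their tasks start at level at least $N$. By (3), all early tasks of step $j$ end at level at least $N$, and so they are heavy. Put $b_j=1$ and $x_{j,i}=\mathrm{in}_{j,i}$. Then (3) reads $N+\mathrm{out}_{j,i}\le N+\rho^1_{j,i}(x_{j,i})$, which gives (4).

Finally, for $j<m$, (3) and (4) give $x_{j+1,i}\le\mathrm{in}_{j+1,i}\le\mathrm{out}_{j,i}\le\rho^{b_j}_{j,i}(x_{j,i})$. ∎

### 4.3 Proof of Proposition 4.1

Apply Construction 1. A transversal has $K$ tasks, so the two instances are equivalent by Lemmas 4.3 and 4.6. Each of the $2rm$ phases contributes $O(rN)$ slots and tasks. Observation 3.2 makes the capacity uniform by adding at most three tasks per slot. Every endpoint is obtained from a constant number of indices and at most one function value by elementary arithmetic. This gives the time and space bounds. ∎

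## 5 Parameter Buffer Size

We now turn to our main result.

**Theorem 5.1.** *Even if every color occurs at most six times, SORTING BUFFER*

1. *is XNLP-complete when parameterized by $k$,*
2. *cannot be solved in $f(k)\,n^{o(k)}$ time for any function $f$, unless ETH fails, and*
3. *cannot be solved in $O(n^{k-6-\varepsilon})$ time for any fixed $k\ge8$ and $\varepsilon>0$, unless pw-SETH, and hence SETH, fails.*

All three parts come from one reduction (Section 5.1), applied to different inputs (Section 5.2).

### 5.1 From Formulas to Registers

We start from a multistage satisfiability problem in which the input prescribes which variables may change.

> **STAGED SAT**
> **Input:** A set $Z$ of $w$ variables, CNF formulas $\varphi_1,\dots,\varphi_\tau$ over $Z$, and sets $Z_1,\dots,Z_{\tau-1}\subseteq Z$.
> **Question:** Are there assignments $a_1,\dots,a_\tau$ to $Z$ such that $a_s$ satisfies $\varphi_s$ for all $s\in[\tau]$, and $a_s$ and $a_{s+1}$ agree outside $Z_s$ for all $s\in[\tau-1]$?

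**Proposition 5.2.** *Given $q\in\mathbb N$ and an instance $I$ of STAGED SAT, one can compute an equivalent instance of each of the following problems:*

- *UNIT-PROFIT UFP with uniform capacity $q+5$ and demands in $\{1,4,5\}$,*
- *SORTING BUFFER with buffer size $q+6$ and at most six items per color,*
- *FAULT CACHING with cache size $q+10$ and page sizes in $\{1,4,5\}$.*

*In each case $n=O(q^4\,2^{w/q}\,|I|)$. The instance is computable in $2^{w/q}(q|I|)^{O(1)}$ time, and also in $O(w/q+\log(q|I|))$ space.*

We pack the variables into $q$ registers. One more register keeps the sum constant, so that a loss can never be made up for.

**Construction 2.** Let $\ell=\lceil(w+1)/q\rceil$, $r=q+1$, and $N=q(2^\ell-1)+1$. Regard the registers $1,\dots,q$ as $\ell$-bit numbers. Assign a different one of these $q\ell$ bits to each variable in $Z$ and to one extra variable $z^*$.

An *operation* is a set of rules $z\colon a\to a'$, with $a,a'\in\{0,1\}$, on distinct variables. It is applicable if each such $z$ has the value $a$, and it then sets $z$ to $a'$. Whenever it is applicable, it changes register $i\in[q]$ by an integer $\delta_i$ that depends only on the operation. We represent the operation by the following partial functions.

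- For register $i\in[q]$, take $x\mapsto x+\delta_i$. It is defined for those $x<2^\ell$ whose bits have the values required by the rules that concern this register.
- For register $r$, take $x\mapsto x-\sum_{i=1}^q\delta_i$. It is defined whenever the result lies in $\{0,\dots,N-1\}$.

A pair of operations thus describes a step with its two options. We use three building blocks.

1. To *release* a variable $z$, use the two steps $(\emptyset,\{z\colon0\to1\})$ and $(\emptyset,\{z\colon1\to0\})$.
2. To *check* a clause, use the step $(\emptyset,\{z\colon a\to a,\ z^*\colon0\to1\})$ for each of its literals, where the literal is satisfied by $z=a$. Then use one step in which both options are $\{z^*\colon1\to0\}$.
3. An *anchor* is a step with the following functions in both options. For $i\in[q]$, the function is defined only at $0$. For register $r$, it is defined only at $N-1$. Each function fixes its one argument.

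The instance of LOSSY REGISTERS begins with an anchor and a release of all variables in $Z$. Then, for $s=1,\dots,\tau$, it checks all clauses of $\varphi_s$ and releases all variables in $Z_s$, where $Z_\tau=Z$. It ends with an anchor. ◆

**Lemma 5.3.** *The instance from Construction 2 is equivalent to $I$.*

*Proof.* Consider any solution of the constructed instance. The functions of each option preserve the sum of the $r$ registers. Therefore
$$\sum_{i=1}^r x_{j+1,i}\ \le\ \sum_{i=1}^r\rho^{b_j}_{j,i}(x_{j,i})\ =\ \sum_{i=1}^r x_{j,i}\qquad\text{for all } j<m.$$
At both anchors the sum is $N-1$. Hence there is no loss: $x_{j+1,i}=\rho^{b_j}_{j,i}(x_{j,i})$ for all $j<m$ and all $i$. The solution thus gives an *execution*, by which we mean a choice of one applicable operation in each step between the anchors that leads from the all-zero assignment back to it.

Conversely, every execution gives a solution. Register $r$ holds $N-1$ minus the sum of the other registers, and this value lies in $\{0,\dots,N-1\}$.

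It remains to compare executions with solutions of $I$. A release can give its variable either value and changes nothing else. A check that is entered with $z^*=0$ can be completed exactly if some literal of its clause is true, and it then leaves all variables as they were. So $z^*=0$ between building blocks. An execution therefore exists exactly if there are assignments $a_1,\dots,a_\tau$ as required, namely those held during the checks of $\varphi_1,\dots,\varphi_\tau$. ∎

*Proof of Proposition 5.2.* Construction 2 has $m=O(|I|)$ and $N=O(q\,2^{w/q})$. By Lemma 5.3 and Proposition 4.1, we obtain an equivalent instance of UNIT-PROFIT UFP with capacity $r+4=q+5$ and $O(q^3\,2^{w/q}|I|)$ slots and tasks. Observations 3.3 and 3.4 give the other two instances.

Each function value in Construction 2 is computable in $(q|I|)^{O(1)}$ time, and the two observations only require sorting the tasks by their endpoints. This gives the time bound. Alternatively, each transformation can be carried out with a constant number of counters of $O(w/q+\log(q|I|))$ bits. Composing them by recomputing intermediate symbols on demand gives the space bound. ∎

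### 5.2 Proof of Theorem 5.1 and Consequences

For part 1 we use CHAINED MULTICOLORED CLIQUE, which is XNLP-complete when parameterized by $\kappa$ [3]. Its input is a graph $G=(V,E)$, a coloring $V\to[\kappa]$, and a partition of $V$ into $V_1,\dots,V_{\tau+1}$ such that every edge lies within one part or between consecutive parts. The question is whether one can pick one vertex of each color from each part such that, for all $s\in[\tau]$, the vertices picked from $V_s\cup V_{s+1}$ form a clique.

*Proof of Theorem 5.1.* *Part 1.* Membership is Observation 3.1. For hardness, take an instance of CHAINED MULTICOLORED CLIQUE. We may assume $|V|\ge\max\{2,\kappa\}$. Encode vertices by $\lambda=\lceil\log|V|\rceil$ bits, and introduce a block of $\lambda$ variables for each pair in $\{0,1\}\times[\kappa]$. The formula $\varphi_s$ expresses that

- for $s'\in\{s,s+1\}$ and $i\in[\kappa]$, block $(s'\bmod2,\ i)$ encodes a vertex of color $i$ in $V_{s'}$, and
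- the $2\kappa$ encoded vertices are pairwise adjacent.

It has one clause for each forbidden value of a block and one for each forbidden pair of values of two blocks. Let $Z_s$ consist of the blocks $(s\bmod2,\ i)$ with $i\in[\kappa]$. Then the vertices picked from $V_{s+1}$ are the same in stages $s$ and $s+1$, and the other blocks are free to change. So this instance of STAGED SAT is equivalent to the given one.

It is computable in logarithmic space and has $w=2\kappa\lambda$. Apply Proposition 5.2 with $q=2\kappa$. Since $w/q=\lambda$, this is a logarithmic-space reduction, and the buffer size is $2\kappa+6$.

*Part 2.* A 3-CNF formula $\varphi$ with $w$ variables is an instance of STAGED SAT with $\tau=1$. Suppose that SORTING BUFFER is solvable in $f(k)n^{\eta(k)}$ time, where $1\le\eta(k)=o(k)$. For each fixed $q$, Proposition 5.2 lets us decide $\varphi$ in $2^{w\,\eta(q+6)/q}|\varphi|^{O(1)}$ time. Since $\eta(q+6)/q$ tends to zero, ETH fails.

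*Part 3.* Suppose there is such an algorithm. We may assume $\varepsilon<1$. Let $q=k-6\ge2$. Let $\varphi$ be a 3-CNF formula with a path decomposition $Q_1,\dots,Q_\tau$ of width $\mathrm{pw}$, and let $Z$ be a set of $w=\mathrm{pw}+1$ new variables.

Rename the variables of $\varphi$ to variables in $Z$ such that variables sharing a bag get different names. This can be done greedily in the order of first appearance. Let $\varphi_s$ consist of the renamed clauses whose variables all lie in $Q_s$. Let $Z_s$ be $Z$ without the names of the variables in $Q_s\cap Q_{s+1}$. In a solution, each original variable keeps its value throughout its bags, and every clause is checked in some stage. Conversely, a satisfying assignment of $\varphi$ restricts to a solution. So the instance is equivalent to $\varphi$.

Apply Proposition 5.2 and then the assumed algorithm. Since $q-\varepsilon>1$, the total time is
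$$2^{(q-\varepsilon)w/q}\,|\varphi|^{O(1)}=\big(2^{1-\varepsilon/q}\big)^{\mathrm{pw}}\,|\varphi|^{O(1)}.$$
Thus pw-SETH fails. ∎

This proof uses only Observation 3.1 and Proposition 5.2. Replacing the buffer size $q+6$ by the capacity $q+5$ or the cache size $q+10$ gives the following.

**Corollary 5.4.** *Even with uniform capacity $c$ and demands in $\{1,4,5\}$, UNIT-PROFIT UFP is XNLP-complete when parameterized by $c$. Under ETH, it has no $f(c)n^{o(c)}$-time algorithm. Under pw-SETH, it has no $O(n^{c-5-\varepsilon})$-time algorithm for any fixed $c\ge7$ and $\varepsilon>0$.*

**Corollary 5.5.** *Even with page sizes in $\{1,4,5\}$, FAULT CACHING is XNLP-complete when parameterized by the cache size $k$. Under ETH, it has no $f(k)n^{o(k)}$-time algorithm. Under pw-SETH, it has no $O(n^{k-10-\varepsilon})$-time algorithm for any fixed $k\ge12$ and $\varepsilon>0$.*

## 6 On Faster Algorithms

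We finally show that the hypothesis in part 3 of Theorem 5.1 is necessary.

**Theorem 6.1.** *The following statements are equivalent.*

1. *The pw-SETH fails.*
2. *For some $\delta>0$, SORTING BUFFER is solvable in $2^k\,n^{(1-\delta)k+O(1)}$ time.*
3. *For some fixed $k\ge8$ and $\varepsilon>0$, SORTING BUFFER with buffer size $k$ is solvable in $O(n^{k-6-\varepsilon})$ time.*

We encode the algorithm of Observation 3.1 as a formula, in the spirit of [11, 12]. The point is to update one buffer cell at a time, so that no bag holds two full copies of the buffer.

**Lemma 6.2.** *Given an instance of SORTING BUFFER, one can compute in polynomial time an equivalent 3-CNF formula together with a path decomposition of width at most $(k+5)\lambda+3$, where $\lambda=\lceil\log(n+1)\rceil$.*

*Proof.* We may assume that $k,R\le n$ and that all colors lie in $[n]$. Consider the following nondeterministic procedure. It has $k$ *cells*, initially holding $1,\dots,k$, and two further numbers *last* and *runs*, initially zero. Each of these takes $\lambda$ bits. It also has a bit *done*, initially zero. Round $s\in[n]$ consists of $k+1$ moves.

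- Move $i\in[k]$ may do nothing. Alternatively, if *done* is zero and cell $i$ holds an item $p\ne0$, it may serve $p$. It then increments *runs* if the color of $p$ differs from *last*, stores this color in *last*, and sets *done* to one. It writes $s+k$ into cell $i$ if $s+k\le n$, and zero otherwise.
- Move $k+1$ requires that *done* is one, and resets it to zero.

The procedure accepts if *runs* is at most $R$ after round $n$. Before round $s$, the cells hold exactly the unserved items with index at most $s+k-1$. So the accepting executions correspond to the $k$-schedules with at most $R$ runs.

Introduce a variable for each of the $(k+2)\lambda+1$ initial bits, and fix it by a unit clause. Each move involves at most $3\lambda+1$ bits. Introduce fresh variables for their new values, and exclude each forbidden combination of old and new values by one clause. This takes at most $2^{6\lambda+2}=O(n^6)$ clauses per move. Exclude final values of *runs* above $R$ in the same way. Split each long clause into clauses of size three, using the standard chain of auxiliary variables.

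For the path decomposition, go through the resulting clauses in this order, with one bag per clause. A bag contains the variables of all current bits, the fresh variables of the current move, and the at most two auxiliary variables of its clause. Each variable appears in consecutive bags, and each bag has size at most $(k+5)\lambda+4$. ∎

*Proof of Theorem 6.1.* (1 ⇒ 2) If pw-SETH fails, then 3-SAT is solvable in $2^{(1-\delta)\mathrm{pw}}|\varphi|^{O(1)}$ time for some $\delta\in(0,1)$. Apply this algorithm to the formula from Lemma 6.2, and use $2^\lambda\le2n$.

(2 ⇒ 3) For a sufficiently large fixed $k$, the exponent $(1-\delta)k+O(1)$ is at most $k-7$.

(3 ⇒ 1) This is part 3 of Theorem 5.1. ∎

## 7 Conclusion

Under SETH, the best exponent for SORTING BUFFER with a fixed buffer size $k\ge8$ lies between $k-6$ and $k+1$. Going below $k-6$ for even one such $k$ is equivalent to refuting pw-SETH. This answers the question of Chan et al. [4], and it shows that a phase construction resembling that of Fluschnik et al. [7] works for problems that have only a capacity bound and unit costs.

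We have not determined the additive constant in the exponent. We also leave open whether SORTING BUFFER is fixed-parameter tractable in the number $C$ of colors, for which an $O(n^{C+1})$-time algorithm is known [4]. Finally, Lemma 4.4 relies on unit profits, so Corollary 5.5 does not cover the bit model, where a fault costs the size of the page.
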